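# Exact, threshold-free reductions from ω-regular objectives to reachability

Claude

*Autonomous unpublished manuscript*

## Abstract

Hahn et al. reduce an ω-regular objective on an unknown Markov decision process (MDP) to reachability. Their reduction is correct only when a parameter exceeds a threshold that depends on the unknown transition probabilities. The best known reduction without a threshold, due to Le et al., uses average reward and has exponential size.

We give a reduction to reachability that has no parameter and has polynomial size. It is exact for every finite MDP and uses only the standard simulator operations, step and reset. A variant terminates under every strategy, so ordinary undiscounted Q-learning on it eventually yields exactly optimal strategies. Without resets, we determine the memory needed by an optimality-preserving average-reward machine: it is Θ(n log d) bits for n states and d actions.

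## 1. Introduction

Let n and d be the numbers of states and actions of the product of an MDP with a suitable Büchi automaton. Let v be the optimal satisfaction probability.

### Previous results

Hahn, Perez, Schewe, Somenzi, Trivedi and Wojtczak [1] divert every accepting transition to a target with probability δ = 1−ζ. Their main theorem says that, for small enough δ, maximizing the probability of reaching the target also maximizes the satisfaction probability. The proof requires

δ·f_max < Δ.

Here f_max is the largest expected number of transient accepting transitions under a positional strategy. The number Δ is the gap between v and the best suboptimal positional value. Both quantities are unknown to the learner, and in general v is recovered only in the limit δ → 0. Later reward schemes [2, 3, 4] also need a parameter sufficiently close to its limit.

Alur et al. [5] showed that discounted reward machines cannot preserve optimality on all MDPs. PAC learning is impossible without further information [5, 6].

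Le, Wagner, Witzman, Rabinovich and Ong [7] solved an open problem of [5] by giving an optimality-preserving translation to *average* reward. Their reward machine stores the set of product transitions seen so far, a subset of a set of size n²d. To my knowledge, this is the best previous threshold-free reduction for general MDPs.

Optimal strategies can be learned in the limit by solving a sequence of problems with changing parameters [7, 8]. Among recent model-free results, Chang and Bansal [9] treat reachability in MDPs without nonterminal end components, and Xuan and Wang [10] treat co-safe LTL.

### New results

1. **Main result (Theorem 2).** There is a parameter-free reduction to reachability with O(n⁶d²) states. For every transition function, its optimal positional strategies decode to optimal strategies, and its value determines v exactly. An η-optimal positional strategy decodes to a 2n²dη-optimal one.

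2. **Ordinary Q-learning suffices (Theorem 3).** A polynomial-size variant has no reachable nonterminal end components. Undiscounted Q-learning on this one fixed MDP almost surely yields optimal strategies from some time on, together with estimates converging to v.

3. **The cost of forbidding resets (Theorem 4).** Optimality-preserving average-reward machines with (2d+1)ⁿ states exist, improving the bound 2^{O(n²d)} of [7]. In the worst case d^{n−4}/(n−3) states are necessary, even for randomized machines with arbitrary real rewards.

4. **A linear-size reduction without the gap (Theorem 1).** If a lower bound on the positive transition probabilities is known, there is an exact reduction with 2n+2 states and no resets.

These results concern exactness and size. Episodes in our reductions can be very long, and we claim no improvement in sample complexity. The Q-table in Theorem 3 has polynomial size, but is larger than the O(nd) table that [9] obtains for its restricted class.

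**Sources of ideas.** The δ-coin is from [1]. Certifying that a list is complete by its length is the idea behind inductive counting [15]. Building a coin from samples of an unknown distribution is in the spirit of Bernoulli factories [16]. Section 6 uses lotteries and rare transitions as in [5], and rewards behaviour justified by observed transitions as in [7].

## 2. Setting

A *Büchi MDP* is M = (S, A, s₀, F, P), with |S| = n, |A| = d ≥ 2 and F ⊆ S×A. A run is accepting if it uses pairs of F infinitely often. The *signature* (S, A, s₀, F) is known. The transition function P, including its support, is unknown.

Write sat^σ(s) for the acceptance probability of a strategy σ from s. Put v(s) = sup_σ sat^σ(s) and v = v(s₀). "Reachable" means reachable from the initial state under some strategy. "Positional" means deterministic and memoryless.

This setting covers all ω-regular objectives. Every such objective has a limit-deterministic Büchi automaton whose product with any MDP has the same optimal value as the objective. Every strategy of the product induces a strategy of the MDP that is at least as good ([11]; see [1, Theorem 2]). We count the automaton's choice as part of the action, and duplicate actions to make the action set uniform.

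We use the following standard facts about finite MDPs [12, 13].

- Büchi, reachability and expected average-reward objectives have positional strategies that are optimal from every state.
- Almost surely, a state-action pair used infinitely often produces each of its possible successors infinitely often.
- A finite Markov chain almost surely enters a recurrent class and visits each of its states infinitely often.

As in [5], a simulator offers two calls: step(a), and reset, which returns to s₀. A *wrapper* is an MDP with states (S×U) ∪ {target, sink}. The first component is the simulator's state, and U is a finite memory. Each transition makes at most one simulator call and then updates the memory or terminates. Its rules may be randomized and may use the observed outcome, but they must not depend on P. A wrapper can therefore be simulated without knowing P.

The objective in a wrapper is to reach the target. To *pay x* means to move to the target with probability x and to the sink otherwise. Infinite plays pay 0. We write pay(σ) for the probability that σ reaches the target from the initial state.

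## 3. Removing the gap

No choice of δ based only on n, f_max and a lower bound on the positive probabilities makes the reduction of [1] correct. To see this, take states s₀, ⊤ and ⊥, where ⊤ is absorbing and accepting and ⊥ is absorbing and rejecting. At s₀:

- action 1 is accepting and leads to ⊤ with probability 1/2;
- action 2 is not accepting and leads to ⊤ with probability 1/2 + δ/4.

The remaining probability goes to ⊥. Here f_max = 1 and all positive probabilities are at least 1/4. Yet the reduction prefers action 1, to which it gives value 1/2 + δ/2.

We avoid this error by bounding it *relative to the rejection probability*.

### A relative error bound

Fix 0 < δ < 1. Let N ≤ ∞ be the number of accepting steps of a run, and put

u^σ(s) = 1 − E_s^σ[(1−δ)^N].

This is the payoff of σ in the reduction of [1].

For positional σ, let G^σ(s,x) be the expected number of visits to x from s. Let T_σ be the set of reachable states x that are transient under σ and have (x,σ(x)) ∈ F. Define

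L = max_σ Σ_{x∈T_σ} G^σ(x,x),

where σ ranges over positional strategies. Each summand is at most f_max, so L ≤ n·f_max.

Let r be the number of reachable states. Let κ be the least positive probability of a path through reachable states that repeats no state. The probability of a path is the product of P over its transitions.

**Lemma 1.** We have L ≤ (r−1)/κ. For every positional σ and every reachable s,

1 − u^σ(s) ≥ (1−δL)(1 − sat^σ(s)).  (1)

*Proof.* Let x be transient under σ. Following a shortest path from x to a recurrent state has probability at least κ and rules out any return to x. Hence G^σ(x,x) ≤ 1/κ. At most r−1 reachable states are transient, which gives the bound on L.

Let R be the event N < ∞, and put ρ(x) = Pr_x(R) = 1 − sat^σ(x). On R, almost surely every accepting step is taken at a state of T_σ. By the Markov property,

E_s[N·1_R] = Σ_{x∈T_σ} G^σ(s,x) ρ(x) = Σ_{x∈T_σ} G^σ(x,x) Pr_s(visit x) ρ(x).

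Now Pr_s(visit x) ρ(x) = Pr_s(visit x and R) ≤ ρ(s). So E_s[N·1_R] ≤ Lρ(s). On R we have (1−δ)^N ≥ 1−δN, and taking expectations gives (1). ∎

In particular, if δL < 1/2, then every positional σ satisfies

u^σ(s) ≤ (1 + sat^σ(s))/2.  (2)

### The betting MDP

The wrapper B_δ has states (s,1) and (s,2) for s ∈ S, together with the target and the sink. It starts at (s₀,1).

- At (s,1), the agent may play an action of M and move to (s′,1). It may instead **quit**, which pays 1/2, or **bet**, which moves to (s,2).
- At (s,2), the agent plays an action a of M. If (s,a) ∈ F, the play ends with payment 1 with probability δ. If the play does not end, it moves to (s′,2).

A strategy σ of B_δ decodes to a strategy dec σ of M. The decoded strategy simulates σ as if the δ-coin never fired, and plays arbitrarily once σ quits. If σ is positional, this needs one bit of memory.

Fix a positional strategy τ of M that is optimal from every state. The *honest strategy* follows τ until it reaches a recurrent class of τ. If that class is accepting, it bets and continues with τ. Otherwise it quits.

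**Theorem 1.** Suppose that δL < 1/2. This holds, for example, if δ = p^{n−1}/(2n) and all positive transition probabilities are at least p. Then:

(a) For reachable s, the value of B_δ at (s,1) is exactly (1+v(s))/2.

(b) Every positional σ has pay(σ) ≤ (1 + sat^{dec σ}(s₀))/2.

(c) Every optimal strategy of B_δ, positional or not, decodes to an optimal strategy of M.

*Proof.* The example follows from Lemma 1, since κ ≥ p^{n−1}.

For (b), condition on how phase 1 ends. If it never ends, the payoff is 0. Quitting pays 1/2. Betting at x pays at most (1+sat^{σ₂}(x))/2 by (2), where σ₂ is the phase-2 part of σ. In each case the payoff is at most half of one plus the conditional acceptance probability of dec σ. This proves (b), and the same argument applies from any reachable (s,1).

Positional optimality now gives the upper bound in (a). From (s,1), the honest strategy is paid 1 with probability v(s) and 1/2 otherwise. This proves (a).

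For (c), positional optimality and (1) bound the value at (s,2) by 1 − (1−δL)(1−v(s)). If v(s) < 1, this is strictly less than (1+v(s))/2. So an optimal σ almost surely bets only at states with v(s) = 1, and after betting it is paid 1 almost surely.

Since δ < 1, the decoded run then has N = ∞ almost surely after a bet. Let β be the probability of betting. Then (1+v)/2 = pay(σ) ≤ β + (1−β)/2. Hence sat^{dec σ}(s₀) ≥ β ≥ v. ∎

## 4. Removing the parameter

It remains to obtain a coin with δL < 1/2 without knowing P. We let the environment supply it.

Put D = n²d, and fix a linear order on S×A×S. Let E be the set of triples (x,a,y) with x reachable and P(x,a,y) > 0. Put K = |E|, so that 2 ≤ K ≤ D. The wrapper knows neither E nor K. It uses three subroutines.

- **Sample.** Reset, and play uniformly random actions, stopping after each step with probability 1/2. Output the last transition.
- **Offer.** Draw samples until one fails to be larger than its predecessor. The samples before this failure form the *list* of the offer. Output the length ℓ of the list.
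- **Return to s.** If s = s₀, reset. Otherwise draw samples until one ends in s.

All three terminate almost surely, provided in the last case that s is reachable. Successive offers are independent and identically distributed. An offer stores only the last sample and a counter, not the whole list.

**Lemma 2.** Every offer satisfies 1 ≤ ℓ ≤ K, and ℓ = K exactly when its list contains all of E. The probability δ\* of this event satisfies 0 < δ\* < 1 and δ\*L ≤ 1/4.

*Proof.* Let ν(x) be the probability that the transition output by a sample starts in x. Then ν is a distribution on the r reachable states and is positive on each of them. A sample equals (x,a,y) with probability

μ(x,a,y) = ν(x) P(x,a,y)/d.

Thus μ has support E, which gives the first two assertions.

An offer equals K exactly when its first K samples enumerate E in order. So δ\* = Π_{e∈E} μ(e), which lies in (0,1).

A path without repeated states uses each transition at most once, so Π_{e∈E} P(e) ≤ κ. Every reachable state is the source of a transition in E. By the inequality of arithmetic and geometric means,

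δ\* ≤ κ Π_x ν(x) ≤ κ r^{−r},

where x ranges over the reachable states. Lemma 1 gives δ\*L ≤ (r−1)/r^r ≤ 1/4. ∎

The wrapper cannot recognize the event ℓ = K. It can, however, pay more for larger offers, so that an optimal agent waits for that event.

**The wrapper M\*.** It has the same decision states (s,1) and (s,2) as B_δ, with the same actions. Only the payments change.

- After **quit**, the wrapper draws an offer ℓ. The agent either takes it and is paid (ℓ−½)/D, or declines and receives a new offer on the same terms.
- After an accepting step in phase 2, the wrapper stores the successor s′ and draws an offer ℓ. The agent either takes it and is paid ℓ/D, or declines. If it declines, the wrapper returns to s′ and play continues at (s′,2).

Auxiliary memory is cleared on entering (s,1) or (s,2). The choices of a positional strategy σ at these states define dec σ as before.

**Theorem 2.** The wrapper M\* can be constructed from the signature in polynomial time. It has O(n⁶d²) states and at most d+2 actions per state. For every transition function P:

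(a) Its value is V\* = (2K−1+v)/(2D). In particular, K = ⌈DV\*⌉ and v = 2DV\* − 2K + 1.

(b) Every positional strategy σ satisfies

v − sat^{dec σ}(s₀) ≤ 2D·(V\* − pay(σ)).

Thus every optimal positional strategy of M\* decodes to an optimal strategy of M.

*Proof.* A state consists of one of constantly many control modes, the simulator's state, a stored state, the last sample and a counter bounded by D. This gives O(n²D²) states, with explicit transition rules.

Let σ be positional, with phase-2 part σ₂. Suppose it bets at x. Steps of M made outside the subroutines follow σ₂, and each return restores the state at which they were interrupted. By the Markov property, we can therefore generate the play from two independent objects: an infinite σ₂-run from x, and a sequence of independent offers. One offer is attached to each accepting step of the run.

Let H be the event that some attached offer equals K. Its probability is u^{σ₂}(x), computed with δ = δ\*. Whatever offers the agent takes, it is paid at most (K−1+1_H)/D. By Lemma 2 and (2), the expected payoff of the bet is at most

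(K − 1 + u^{σ₂}(x))/D ≤ (2K − 1 + sat^{σ₂}(x))/(2D).

Quitting pays at most (2K−1)/(2D), and staying in phase 1 forever pays 0. Conditioning on how phase 1 ends gives

pay(σ) ≤ (2K − 1 + sat^{dec σ}(s₀))/(2D).  (3)

By positional optimality, V\* ≤ (2K−1+v)/(2D).

Conversely, let the honest strategy decline every offer smaller than K. Whether it bets or quits, it almost surely receives offers until one equals K. It is paid K/D with probability v and (K−½)/D otherwise. This proves (a), and (b) follows from (a) and (3). ∎

**Corollary.** Suppose a reachability learner outputs positional strategies whose values converge almost surely to the optimum on every finite MDP. Running it unchanged on M\* and decoding gives the same convergence for every ω-regular objective. If its outputs are eventually optimal, as in [8], so are the decoded strategies.

## 5. A reduction on which ordinary Q-learning converges

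The wrapper M\* has end components, in which undiscounted Q-learning can fail. Discounting would introduce a new unknown threshold. We instead make the agent demonstrate progress.

**The wrapper M°.** It first draws an offer k, resets, and enters *layer k*, where it remains. The decision states of a layer are (s,i,c), with phase i ∈ {1,2} and counter c ∈ {1,…,n}. The layer starts at (s₀,1,n).

In phase 1, the agent may quit, which pays 1/2, or bet, which moves to (s,2,n). In either phase it may choose a pair (a,y) ∈ A×S, consisting of an action and a named successor. Call this move *scoring* if i = 2 and (s,a) ∈ F. The move is executed as follows.

1. Draw offers until one equals k. If the list of that offer does not contain (s,a,y), pay 0.
2. Otherwise, if the move is scoring and the first offer drawn in step 1 already equalled k, pay 1.
3. Otherwise return to s, play a and observe s′. If the move is scoring or s′ ≠ y, go to (s′,i,n). In the remaining case, go to (s′,i,c−1) if c > 1, and pay 0 if c = 1.

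The membership test in step 1 needs one flag, updated as the samples arrive. So M° has O(n²D⁴) states and depends only on the signature.

A positional strategy σ of a layer defines a strategy σ′ of the betting MDP. The strategy σ′ maintains c by the rule in step 3 and copies the choices of σ, omitting y. If the counter expires, it continues arbitrarily. We decode σ as dec σ′.

**Theorem 3.** For every P:

(a) From every reachable state of M°, every strategy terminates almost surely.

(b) The highest reachable layer is K. Its initial state has value (1+v)/2, and its optimal positional strategies decode to optimal strategies of M.

(c) Run undiscounted tabular Q-learning on M°, with reward 1 for entering the target and 0 otherwise. Use a zero initial table, uniformly random actions, step size 1/j at the j-th update of a pair, and a restart after each termination. Let k_t be the highest layer entered by time t, and let w_t be the largest Q-value at its initial state. Almost surely, 2w_t − 1 → v, and for all large t every greedy positional strategy in layer k_t decodes to an optimal strategy of M.

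*Proof.* (a) If layer k is reachable, an offer equals k with some probability q_k > 0. Hence all subroutines in that layer terminate almost surely.

Let p be the least positive transition probability of M. Give (s,i,c) the potential c+n if i = 1, and c if i = 2. We claim that each decision ends the play or lowers the potential with conditional probability at least p·q_k.

This is clear for quit and bet. For a move (a,y), the first offer equals k with probability q_k. In that case, either the play ends in step 1 or 2, or the move is not scoring and (s,a,y) ∈ E. In the latter case s′ = y with probability at least p, and the counter falls or expires. This proves the claim.

After any history, the play therefore ends within 2n further decisions with probability at least (p·q_k)^{2n}. This proves (a).

(b) By Lemma 2, the highest reachable layer is K. In that layer, step 1 passes exactly when (s,a,y) ∈ E, and step 2 is an independent δ\*-coin. So the layer behaves like B_{δ\*}, except that some plays are ended early with payment 0. Consequently σ′ earns at least as much in B_{δ\*} as σ earns in the layer. By Theorem 1(a), the value of the layer is at most (1+v)/2.

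We show that the honest strategy can avoid all early endings. In phase 1, let dist(s) be the distance from s to a recurrent state in the graph of τ. In phase 2, let it be the distance to a state x with (x,τ(x)) ∈ F. At all states visited by the honest strategy, dist(s) ≤ n−1.

When dist(s) > 0, play τ(s) and name a successor y with dist(y) = dist(s)−1. For a scoring move, name any possible successor. Step 1 always passes, and the invariant c > dist(s) is preserved, so the counter never expires. This strategy earns (1+v)/2.

It follows that if σ is optimal in layer K, then σ′ is optimal in B_{δ\*}. Theorem 1(c) completes the proof of (b).

(c) We use Tsitsiklis's theorem [14]. Consider a finite MDP with bounded rewards in which every stationary strategy terminates almost surely. Undiscounted Q-learning with terminal values fixed at zero converges almost surely to the optimal Q-function, provided the step sizes α at each nonterminal pair satisfy Σα = ∞ and Σα² < ∞.

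By (a), there are infinitely many episodes, and uniform exploration visits every reachable nonterminal pair infinitely often. The theorem therefore applies to the reachable part of M°. Also k_t = K for all large t.

There are finitely many pairs, so eventually every greedy action at a reachable state maximizes the optimal Q-function. A strategy that uses only such actions and terminates almost surely is optimal: the optimal value along its play is a bounded martingale whose final value is the indicator of the target. Now apply (b). ∎

## 6. The cost of forbidding resets

A *reward machine* has a finite state set U and depends only on the signature. At each step it reads the transition taken in M, updates its state and emits a real reward. It never resets M.

A *generalized* machine may also randomize its update and read an additional symbol, which the agent chooses from a finite set along with its action. The agent sees the machine's state. In either case, the product with M is a finite MDP.

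The *gain* of a strategy is the limit inferior of its expected average reward. A machine is *optimality-preserving* if, for every P, every strategy that maximizes the gain from the initial state is accepting with probability v. For ordinary reward machines, this is the notion of [5, 7].

**Theorem 4.**

(a) Every signature has an optimality-preserving reward machine with at most (2d+1)ⁿ states and rewards in {0,1}. Its optimal gain is v.

(b) For all n ≥ 5 and d ≥ 2, there is a signature for which every optimality-preserving generalized machine has at least d^{n−4}/(n−3) states.

### Proof of (a)

The machine stores a partial map π from S to A and a set C ⊆ dom π. Both are initially empty. When a is played at s, it does the following.

1. If π(s) is defined and differs from a, erase π and C.
2. Set π(s) = a.
3. If (s,a) ∈ F, set C = dom π.
4. Emit 1 if s ∈ C, and 0 otherwise.

There are (2d+1)ⁿ possible memory states.

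The optimal positional strategy τ never causes an erasure. If it enters an accepting recurrent class, all states of that class eventually belong to C. Its gain is therefore at least v.

Now take any strategy. Consider a run with finitely many accepting steps and infinitely many rewards 1. There is a last accepting step, and no erasure follows it, since C would then stay empty. After that step, C is constant and the run follows π on C.

Some s ∈ C is visited infinitely often. By the definition of C, the run contains a path inside C that starts at s, follows π and ends with an accepting pair. Almost surely, pairs used infinitely often produce all their successors infinitely often. Induction along the path then shows that the accepting pair is used infinitely often, a contradiction.

So almost every rejecting run has average reward 0. The gain of any strategy is thus at most its acceptance probability, which proves (a). ∎

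### Proof of (b)

Put h = n−4 and A = {1,…,d}. The states are s₀, ⊤, ⊥ and the *levels* 1,…,h+1. The accepting pairs are those at ⊤ and at level h+1. We use the following transition functions.

- The states ⊤ and ⊥ are absorbing. Level h+1 always leads to level 1.
- At s₀, action 1 leads to level 1 or to ⊥, each with probability 1/2. Every other action leads to ⊤ with probability q and to ⊥ otherwise.
- At a level j ≤ h, each action either is *fatal* and leads to ⊥, or has a *parameter* in [0,1). In the second case it advances to level j+1 with that probability, and otherwise falls back to level 1.

A choice of fatal actions and parameters is a *ladder*. A ladder is *winning* if every level j ≤ h has an action with positive parameter. In a winning ladder, action 1 at s₀ has Büchi value 1/2.

Fix an optimality-preserving generalized machine with state set U.

**Step 1. All winning ladders have the same optimal gain.**

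Let H(Λ) be the best gain in ladder Λ among strategies that begin with action 1. It does not depend on q. Let G(q) be the best gain among strategies that begin with another action. It does not depend on Λ, and it is continuous, being a maximum of finitely many affine functions of q.

If Λ is winning, preservation of optimality forces H(Λ) > G(q) for q < 1/2 and H(Λ) < G(q) for q > 1/2. Hence H(Λ) = G(1/2). Call this number Γ.

From now on fix q = 0. Every winning ladder then has optimal gain Γ.

**Step 2. An optimal strategy for each word.**

For x ∈ A^h and p ∈ (0,1)^h, let Λ_x(p) be the ladder in which action x_j has parameter p_j at level j and all other actions are fatal.

The transition graph of Λ_x(p) does not depend on p. Hence the gain of each positional strategy of the product is a rational function of p. For every p, one of these finitely many functions equals Γ. The zero set of a nonzero rational function has measure zero, so some positional strategy σ_x has gain Γ for *all* p.

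Let R_x be the set of product states reachable under σ_x. This set does not depend on p. Since σ_x is gain-optimal, it is accepting with probability 1/2. So it begins with action 1, and it plays x_j at every state of R_x over level j ≤ h.

It follows that σ_x has gain Γ, and so is optimal, in every ladder that gives each x_j a positive parameter at level j. In such a ladder it is also optimal from every z ∈ R_x. Otherwise, switching strategy at the first visit to z would improve its gain.

Choose a recurrent class B ⊆ R_x of σ_x lying over the levels, and let g(p) be its gain. We claim that **some state of B belongs to no R_y with y ≠ x.** The claim gives d^h distinct product states over h+1 levels. Hence (h+1)|U| ≥ d^h, which is (b).

Suppose the claim fails. For each z ∈ B, choose y ≠ x with z ∈ R_y, and an index j(z) at which x and y differ.

**Step 3. Two consequences of sharing a state.**

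Let z ∈ B and j = j(z). We show:

(i) g(p) does not depend on p_j.

(ii) If p_j is replaced by 0, the gain of σ_x from z is strictly less than g(p).

Consider the ladder that gives x_i the parameter p_i, and gives y_i the parameter 1/2 wherever y_i ≠ x_i. All other actions are fatal. By Step 2, both σ_x and σ_y are optimal from z. So g(p) equals the gain of σ_y from z, which does not involve p_j. This proves (i).

Now set p_j = 0 in this ladder. The ladder is still winning, σ_y is still optimal, and its gain from z is unchanged. Consider the strategy that follows σ_y until it first visits z and then switches to σ_x.

The switch happens with positive probability. Afterwards the play stays in B, soon returns to level 1, and never again passes level j. This strategy is accepting with probability less than 1/2, so it is not gain-optimal. Thus the switch strictly lowers the gain from z, which proves (ii).

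**Step 4. Choosing the parameters at separated scales.**

Write {j(z) : z ∈ B} = {j₁ < … < j_m}, and put j_{m+1} = h+1. Fix p_i = 1/2 at all indices outside {j₁,…,j_m}. By (i), g is now a constant γ.

For j ≤ h, a *j-class* is a recurrent class of the chain of σ_x on B when p_j = 0 and the other parameters lie in (0,1). These classes do not depend on the values of the other parameters. Level 1 is reached from every level and level j cannot be passed. So a j-class lies over levels 1,…,j, and its gain depends only on p₁,…,p_{j−1}. We regard B as the only (h+1)-class.

Call a j-class *low* if j(z) ≤ j for all its states z. By (ii), a j-class containing a state with j(z) = j has gain less than γ, whatever the remaining parameters are.

We prove by induction on t = 1,…,m+1 that the parameters at j₁,…,j_{t−1} can be fixed in (0,1) so that every low j_t-class has gain less than γ.

For t = 1, every state of a low class has j(z) = j₁, so (ii) applies.

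For the step from t to t+1, let C be a low j_{t+1}-class. If C contains a state with j(z) = j_{t+1}, then (ii) applies again. Otherwise j(z) ≤ j_t throughout C. The only parameter that affects the gain of C and is not yet fixed is p_{j_t}. Let it tend to 0.

Every limit point of the stationary distribution of C is stationary for the chain on C with p_{j_t} = 0. It is therefore a mixture of the stationary distributions of that chain's recurrent classes. These classes lie over levels at most j_t, so they are j_t-classes, and they are low. By induction, each has gain less than γ.

Expected one-step rewards are continuous in p. Hence the gain of C is less than γ for all sufficiently small positive p_{j_t}. There are finitely many classes C, so one value of p_{j_t} serves for all of them. This completes the induction.

At t = m+1, the class B is low, so its gain is less than γ. But its gain equals γ. This contradiction proves the claim, and with it (b). ∎
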